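# Balanced detection statistics for non-Gaussian gravitational wave stochastic backgrounds

Claude

*Autonomous unpublished manuscript*

## Abstract

Ballelli *et al.* made the Neyman–Pearson statistic for a non-Gaussian stochastic background robust by cancelling its mean in the absence of a signal. Their subtraction does not fix the false alarm probability, and it discards useful correlations. We replace it with a subtraction obtained by balancing the array of all time slides. For $N$ data segments, the new statistic $Y_B$ exceeds $t$ with probability at most $e^{-\kappa t}$, where $\kappa=\ln N!/(N\ln N)$. This holds for independent detectors with exchangeable noise segments of any distribution. We then prove that $Y_B$ nearly matches the power of every test with the same robustness, losing a fraction $O(1/\ln N)$ of the log-significance plus a constant. The result holds for any number of detectors, uniformly in the strength and non-Gaussianity of the background. In the toy model of Ballelli *et al.*, two detectors suffice to approach the known-noise error exponent for rare, strong events. Tests calibrated by sign flips attain at most half of it in that limit.

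## I. Introduction

A stochastic gravitational wave background made of rarely overlapping events is not Gaussian, and the cross-correlation search [3] then uses only part of the available information.

Drasco and Flanagan [4] introduced a mixture likelihood for this case. It was adapted to interferometer data by Thrane [5] and to binary coalescences by Smith and Thrane [6]. Later work covers stochastic event models [7], glitches and spectral uncertainty [8], and detector response [9]. Most recently, Boybeyi, Mandic and Romano [10] derived these likelihoods from a single characteristic function and built a practical search for Gaussian noise. To our knowledge, none of these searches has a proven false alarm probability when the noise distribution is unknown.

Buscicchio *et al.* [2] and Ballelli *et al.* [1] addressed noise uncertainty by subtracting noise-dominated terms from the optimal detection statistic (DS). Here we ask how well *any* robust procedure can perform, and construct a DS that nearly attains this limit with an explicit threshold.

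## II. Summary of previous results

Let $\hat y(s^1,\dots,s^K)$ be the log-likelihood ratio of simultaneous data in $K$ detectors. Reference [1] replaces it with

$$
\hat y_s=\hat y(s^1,\dots,s^K)-2^{-K}\sum_{\epsilon_A=\pm1}\hat y(\epsilon_1s^1,\dots,\epsilon_Ks^K).\tag{1}
$$

This has zero mean for independent symmetric noises. It was shown numerically to outperform cross-correlation and the earlier subtraction of Ref. [2]. Three problems remain.

1. The variance and tails of Eq. (1) still depend on the noise. The value $P_{FA}=10^{-15}$ used in Ref. [1] rests on known noise and a Gaussian approximation.
2. Equation (1) removes terms such as $(s^1)^2(s^2)^2$, although coincident excess power is evidence for a non-Gaussian signal.
3. No bound compares Eq. (1) with other robust procedures.

The formal solution is known in statistics. The most powerful test of exchangeability is a permutation test [11], and the optimal measure of evidence is the likelihood divided by its average over permutations [12]. For a fixed model, the best error exponent against product distributions is the mutual information [13].

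The obstacle is computational. Direct sampling cannot reach a tail probability of $10^{-15}$, and the permutation average is a matrix permanent for $K=2$ and a tensor permanent for $K>2$. Randomized approximation of the permanent [14] is impractical for millions of segments. General deterministic approximations, including matrix scaling [15] and its successors [16], allow an error factor exponential in $N$. Sharper estimates need additional structure [17]. We show that matrix scaling has a small *relative* error in the log-evidence for every model, also when $K>2$.

We use the following names.

- The "Exact" DS is $\sum_i\hat y$, which requires known noise.
- The "Gaussian" DS is the cross-correlation.
- The "Improved" DS is the sum of Eq. (1) over the data.
- The "Balanced" DS is the one introduced here.

Section III constructs the Balanced DS and proves its robustness and near-optimality. Section IV A compares performances, Sec. IV B treats realistic backgrounds, and Sec. V concludes.

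## III. Balanced detection

The output of detector $A$ is divided into $N\ge2$ segments $s^A_1,\dots,s^A_N$, each a single sample or a vector. For $\mathbf j=(j_1,\dots,j_K)$ we write $s_{\mathbf j}=(s^1_{j_1},\dots,s^K_{j_K})$, and $s_i$ denotes the simultaneous tuple at time $i$. The hypotheses are:

- $\mathcal H_0$: the law of the data is unchanged when the segments of each detector are reordered separately. This covers independent detectors with independent, identically distributed segments of any distribution, including skewed or glitchy noise.
- $\mathcal H_1$: the $s_i$ are independent with law $dP=e^{\hat y}\prod_Ad\lambda_A$, where $\hat y$ is finite and the $\lambda_A$ are single-detector measures. If the $\lambda_A$ are the nominal noise laws, $\hat y$ is the summand of the Exact DS.

A test is *robust at level* $\alpha$ if $P_{FA}\le\alpha$ for every law in $\mathcal H_0$. We write $\mathbb P$ and $\mathbb E$ for probability and expectation under $\mathcal H_1$.

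Assign a real number $f_A(j)$ to each segment of each detector, and set

$$
V(f)=\frac1{N^K}\sum_{\mathbf j}\exp\Big[\hat y(s_{\mathbf j})-\sum_Af_A(j_A)\Big],\qquad
\Phi(f)=\sum_{A,j}f_A(j)+N\ln V(f).\tag{2}
$$

The Balanced DS is

$$
\boxed{\,Y_B=\sum_i\hat y(s_i)-\inf_f\Phi(f)\,}\tag{3}
$$

The function $\Phi$ is convex, and bounded below by Jensen's inequality. At its minimum the array summed in $V$ is balanced, meaning that all its slices have the same sum.

The infimum does not change when segments are reordered. Moreover, adding any single-detector function to $\hat y$ leaves $Y_B$ unchanged, because it can be absorbed in $f$. Thus all purely single-detector terms drop out, while coincident power is kept.

**Theorem III.1 (false alarms).** *Let $\kappa=\ln N!/(N\ln N)\ge1-1/\ln N$. For any $\hat y$ and any law in $\mathcal H_0$, the mean of $e^{\kappa Y_B}$ is at most one. Hence the test $Y_B\ge t$ has $P_{FA}\le e^{-\kappa t}$.*

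*Proof.* Bristiel and Caputo [18] proved that the permanent of a nonnegative $N\times N$ matrix is at most the product of the $\ell_{1/\kappa}$ norms of its rows. Since $N^{\kappa N}=N!$, this says that for $F_{ij}\ge0$

$$
\frac1{N!}\sum_\pi\prod_iF_{i\pi(i)}^{\kappa}\le\prod_i\Big(\frac1N\sum_jF_{ij}\Big)^{\kappa}.\tag{4}
$$

Fix the data and $f$, and let $F_{\mathbf j}$ be the summand in $V(f)$. Average $\prod_iF^\kappa_{i,\pi_2(i),\dots,\pi_K(i)}$ over independent uniform permutations, applying Eq. (4) to $\pi_K$, then to $\pi_{K-1}$, and so on. The average is at most

$$
\prod_i\Big(N^{1-K}\sum_{j_2,\dots,j_K}F_{ij_2\dots j_K}\Big)^\kappa\le V(f)^{\kappa N},
$$

where the last step is the arithmetic–geometric mean inequality.

Every reordering uses each $f_A(j)$ once. The average of $\exp(\kappa\sum_i\hat y)$ over reorderings is therefore at most $e^{\kappa\Phi(f)}$. Taking the infimum over $f$, the average of $e^{\kappa Y_B}$ is at most one. Under $\mathcal H_0$, reordering does not change expectations. Markov's inequality gives the last claim. ∎

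The constant $\kappa$ cannot be increased. If $e^{\hat y}$ concentrates on the simultaneous tuples, $Y_B$ tends to $(K-1)N\ln N$. The observed alignment then has probability $N!^{1-K}=e^{-\kappa Y_B}$ under random reordering. For $N=10^7$ one has $\kappa\simeq0.94$.

We turn to optimality. Let $R$ be the likelihood ratio of $\mathcal H_1$ to any one law in $\mathcal H_0$. A robust test of level $\alpha$ has detection probability

$$
P_D\le\mathbb P(R>\delta/\alpha)+\delta\tag{5}
$$

for every $\delta>0$, because the region $R\le\delta/\alpha$ contributes at most $\delta$.

**Theorem III.2 (two detectors).** *Let $K=2$. For every $P$, $N$, $\alpha$ and $\delta>0$, and every robust test of level $\alpha$ with detection probability $P_D$,*

$$
\mathbb P\big(Y_B>\ln(\delta/\alpha)\big)\ge P_D-\delta.
$$

*Thus the Balanced DS achieves detection probability at least $P_D-\delta$ with $P_{FA}\le(\alpha/\delta)^\kappa$.*

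*Proof.* The average of $P^{\otimes N}$ over reorderings belongs to $\mathcal H_0$. The likelihood ratio to this law is

$$
R=\frac{N!\,\exp\sum_i\hat y(s_i)}{\operatorname{perm}\big[e^{\hat y(s_i^1,s_j^2)}\big]}.
$$

By Sinkhorn's theorem [19], there is an $f$ for which $F_{ij}=\exp[\hat y(s^1_i,s^2_j)-f_1(i)-f_2(j)]$ has all row and column means equal to one. Then $V(f)=1$.

The van der Waerden inequality [20] states that a doubly stochastic matrix has permanent at least $N!/N^N$. Hence $\operatorname{perm}F\ge N!$, and the denominator of $R$ is at least $N!\,e^{\Phi(f)}$. This gives $R\le e^{Y_B}$, and Eq. (5) applies. ∎

The van der Waerden inequality fails for tensors, so larger networks need a different argument.

**Theorem III.3 (any network).** *For every $K\ge2$ and $0<\delta<1$ there are constants $C$ and $N_0$, depending only on $K$ and $\delta$, with the following property. For every $P$, every $N\ge N_0$, every $0<\alpha<1$, and every robust test of level $\alpha$ with detection probability $P_D$,*

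$$
\mathbb P\Big(Y_B\ge\Big(1-\frac{C}{\ln N}\Big)\ln\frac1\alpha-C\Big)\ge P_D-2\delta.\tag{6}
$$

The model $P$ may depend on $N$, and no moment or weak-signal condition is imposed.

*Proof.* Let $Q=\bigotimes_AP_A$ be the product of the marginals of $P$. For a nonempty set $S$ of detectors, let $\ell_S$ be the density of the marginal $P_S$ with respect to $\bigotimes_{A\in S}P_A$, and let $\ell=dP/dQ$. Since $\ln\ell$ and $\hat y$ differ by single-detector terms, we may take $\hat y=\ln\ell$. Define

$$
r_S=\frac{\ell_S}{N^{|S|-1}},\qquad \rho=\max_{|S|\ge2}\min(1,r_S),\qquad \nu=N\,\mathbb E\rho\le N,
$$

$$
M=\max_\Pi\sum_{S\in\Pi}\ln r_S,\qquad\psi=\ln\ell-M,\qquad\Psi=\sum_i\psi(s_i).
$$

Here $\Pi$ runs over the partitions of the detectors, of which there are at most $K^K$. Singletons have $r_S=1$, so $M\ge0$ and every block of a maximizing partition has $r_S\ge1$. The one-block partition gives $\psi\le(K-1)\ln N$. For $|S|\ge2$,

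$$
\mathbb P(r_S\ge1)\le\nu/N,\qquad\mathbb E_Q\big[r_S1_{r_S\ge1}\big]\le\nu N^{-|S|}.\tag{7}
$$

We assume $N\ge\max(K,8)$ and write $c$ for constants that depend only on $K$.

*Step 1: $\Psi$ limits every robust test.* A *cluster* consists of a set $S$ with $|S|\ge2$ and one segment from each detector in $S$. Its weight is $r_S1_{r_S\ge1}$, evaluated on those segments. Let $W\ge1$ be the sum, over all families of clusters that share no segment, of the product of their weights.

Under $Q^{\otimes N}$ such clusters are independent. There are $N^{|S|}$ clusters for each $S$, so Eq. (7) gives

$$
\mathbb E_QW\le\prod_{\rm clusters}(1+\mathbb E_Q\,{\rm weight})\le e^{2^K\nu}.
$$

Since $W$ is invariant under reorderings, the law $WQ^{\otimes N}/\mathbb E_QW$ belongs to $\mathcal H_0$. Keeping only the family given by the maximizing partition at each time shows that $W\ge\prod_ie^{M(s_i)}$. The likelihood ratio to this law is therefore at most $e^{\Psi+2^K\nu}$, and Eq. (5) yields

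$$
P_D\le\mathbb P\big(\Psi>\ln(\delta/\alpha)-2^K\nu\big)+\delta.\tag{8}
$$

*Step 2: $Y_B$ is not much smaller than $\Psi$.* We show that

$$
\mathbb E(\Psi-Y_B)_+\le c(1+\nu).\tag{9}
$$

For one simultaneous tuple define, successively for $A=1,\dots,K$,

$$
f_A=\max_{S:\,A\in S\subseteq\{1,\dots,A\}}\Big(\ln r_S-\sum_{B\in S\setminus\{A\}}f_B\Big)\ge0.
$$

This is the greedy construction of submodular optimization [21]. The slack $\Delta_S=\sum_{A\in S}f_A-\ln r_S$ is nonnegative for every $S$, and each detector lies in a *tight* set, one with $\Delta_S=0$. Tight sets have $r_S\ge1$. If $S$ and $S'$ intersect, then

$$
\Delta_{S\cup S'}=\Delta_S+\Delta_{S'}-\Delta_{S\cap S'}+\ln z_{SS'},\qquad z_{SS'}=\frac{\ell_S\ell_{S'}}{\ell_{S\cup S'}\ell_{S\cap S'}}.
$$

The connected components of the tight sets partition the detectors, and singleton components have zero slack. Build each larger component by adding tight sets $S$, with $|S|\ge2$, one at a time to the current union $S'$. Using $\ln z\le z$, we find

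$$
\sum_Af_A-M\le\sum_{|S|\ge2,\ S\cap S'\ne\emptyset}z_{SS'}1_{r_S\ge1}.
$$

Integrating out the detectors in $S'\setminus S$ gives $\mathbb E[z_{SS'}1_{r_S\ge1}]=\mathbb P(r_S\ge1)$. The right side thus has mean at most $4^K\nu/N$.

Now use $f_A(j)=f_A(s_j)$ as a trial point in Eq. (3). Since $\ln V\le V-1$,

$$
\Psi-Y_B\le\sum_i\Big(\sum_Af_A-M\Big)(s_i)+N(V-1).\tag{10}
$$

It remains to control $NV$. Consider first the terms in which some indices $j_A$ coincide, and group them by the partition $\Pi$ into blocks of equal index. On a block $S$, the factor $\exp(-\sum_{A\in S}f_A)$ is at most $\min(1,1/r_S)$. Each term therefore has mean at most

$$
\mathbb E_Q\Big[\ell\prod_{S\in\Pi}\ell_S\min(1,1/r_S)\Big]=N^{K-|\Pi|}\,\mathbb E\prod_{S\in\Pi}\min(r_S,1)\le N^{K-|\Pi|-1}\nu.
$$

There are at most $N^{|\Pi|}$ terms for each $\Pi$. Together they contribute at most $K^K\nu$ to the mean of $NV$.

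The remaining terms contribute at most $N\,\mathcal U[\ell]$, where $\mathcal U$ is the average over tuples with distinct indices. Each such tuple has law $Q$. Split $\ell=\ell1_{\rho=1}+k$. The first part contributes a mean of $N\mathbb P(\rho=1)\le\nu$, and $\mathbb E\,\mathcal U[k]\le1$.

Expand the bounded function $k$ in its orthogonal Hoeffding components $k^{(S)}$ under $Q$ [22]. Each depends only on the detectors in $S$ and has zero mean in each of them. For $|S|\ge2$ we have $\mathbb E_Q[k\mid s^S]\le\ell_S1_{r_S<1}$, so

$$
\|k^{(S)}\|^2\le\mathbb E_Q[\ell_S^21_{r_S<1}]\le N^{|S|-2}\nu.
$$

The same final bound holds for $|S|=1$, because then $\mathbb E_Q[k\mid s^S]$ lies in $[0,1]$ and has mean at least $1-\nu/N$.

Two terms of $\mathcal U[k^{(S)}]$ are uncorrelated unless they use the same set of times on $S$. Hence

$$
\operatorname{Var}\,\mathcal U[k^{(S)}]\le\|k^{(S)}\|^2\Big/\binom N{|S|}\le K^K\nu/N^2.
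$$

The standard deviation of $N\,\mathcal U[k]$ is thus at most $c\sqrt\nu$. Inserting these bounds in Eq. (10) proves Eq. (9).

*Step 3: $\nu$ is small compared with the evidence.* Set $G=N\,\mathbb E[\psi-1+e^{-\psi}]\ge0$. We have

$$
e^M-1\le\sum_\Pi\prod_{S\in\Pi}r_S1_{r_S\ge1},
$$

where the partition into singletons is omitted. Blocks are independent under $Q$, so Eq. (7) gives $\mathbb E_Q(e^M-1)\le K^K\nu/N^2$. Since $\mathbb Ee^{-\psi}=\mathbb E_Qe^M$, and $x^2\le(2+x_+)(x-1+e^{-x})$ for all real $x$,

$$
\mathbb E\Psi\ge G-K^K,\qquad\operatorname{Var}\Psi\le KG\ln N.\tag{11}
$$

Put $v=\frac12\rho\ln N$. Taking the expectation of $1+v-\psi\le e^{v-\psi}$ and using $e^v\le\sqrt N$ gives

$$
\mathbb Ev\le G/N+\mathbb E_Q(e^v-1)+\sqrt N\,\mathbb E_Q(e^M-1).
$$

Where $\rho\le1/\ln N$ we use $e^v-1\le\rho\ln N$ and $\mathbb E_Q\rho\le2^K/N$. The complementary event has $Q$-probability at most $2^K\nu\ln^2N/N^2$, because

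$$
Q\Big(r_S>\frac1{\ln N}\Big)\le\frac{\ln N}N\,\mathbb P\Big(r_S>\frac1{\ln N}\Big)\le\frac{\nu\ln^2N}{N^2}.
$$

Multiplying by $N$, we obtain

$$
\tfrac12\nu\ln N\le G+2^K\ln N+\nu N^{-1/2}(K^K+2^K\ln^2N).
$$

For $N$ above a bound depending only on $K$, this implies

$$
\nu\le4G/\ln N+2^{K+2}.\tag{12}
$$

*Step 4: conclusion.* Let $a=\ln(1/\alpha)$, and let $b\ge4K^K$ be a constant to be fixed below.

Suppose $G\le4a+b\ln N$. Then Eq. (12) gives $\nu\le16a/\ln N+4b+2^{K+2}$. By Eq. (9) and Markov's inequality, $Y_B\ge\Psi-c(1+\nu)/\delta$ except with probability $\delta$. Combining this with Eq. (8) gives Eq. (6).

Suppose instead $G>4a+b\ln N$. Equation (11) and Chebyshev's inequality give $\mathbb P(\Psi<G/2)\le16K/b$. Equations (9) and (12) give $\mathbb P(\Psi-Y_B>G/4)\le c/b+c/\ln N$. Choose $b$ and $N_0$, depending only on $K$ and $\delta$, so that both bounds are at most $\delta$. Then $Y_B\ge G/4>a$ with probability at least $1-2\delta$, and Eq. (6) again holds. ∎

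## IV. Results

Consider a fixed model with total correlation $I=D(P\|Q)\in(0,\infty)$, where $D$ is the Kullback–Leibler divergence. Dominated convergence gives $\mathbb EM\to0$ and $\nu/N\to0$ as $N\to\infty$. Hence $\Psi/N\to I$ in probability, and Eq. (9) gives $Y_B\ge NI-o(N)$ with probability tending to one.

With the threshold of Theorem III.1, the number of segments needed for a fixed $P_D\in(0,1)$ is therefore

$$
N\simeq\frac{\ln(1/P_{FA})}{e_B},\qquad e_B=I,\qquad P_{FA}\to0.\tag{13}
$$

Stein's lemma, applied to $Q^{\otimes N}\in\mathcal H_0$, shows that no robust test has a larger exponent. This agrees with Ref. [13].

### A. Performance comparison

We take the toy model of Ref. [1] with $\sigma_-=0$. The data are $s_i^A=n_i^A+h_i$, with white Gaussian noise of variance $\sigma_A^2$. The signal is drawn from $\mathcal N(0,\sigma_+^2)$ with probability $p\in(0,1)$ and vanishes otherwise. Set

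$$
\sigma^{-2}=\sum_A\sigma_A^{-2},\qquad w_A=\sigma^2/\sigma_A^2,\qquad\tau=\sigma_+^2/\sigma^2.
$$

Let $P_0$ be the noise law and $\bar P$ the average of $P$ over sign flips. The Exact DS has exponent $e_E=D(P\|P_0)$.

The symmetry behind Eq. (1) gives the Improved DS a noise-independent threshold through random sign flips. Any test calibrated in this way is valid under $\bar P^{\otimes N}$, so its exponent is at most $e_S=D(P\|\bar P)$. If it is instead calibrated by permutations, Theorems III.2 and III.3 apply to it.

**Theorem IV.1.**

*(a) For all parameter values and all $K\ge2$, $e_B>e_S$.*

*(b) For $\tau<1$, with $g(\tau)=(1-\tau^2)^{-1/2}-1$,*

$$
\lim_{p\to0}\frac{e_B}{e_E}=1-\frac{\sum_Ag(w_A\tau)}{g(\tau)},\qquad
\lim_{p\to0}\frac{e_S}{e_E}=1-\frac{2^{-K}\sum_\epsilon g\big(\tau\sum_A\epsilon_Aw_A\big)}{g(\tau)}.
$$

*(c) For $\tau\ge1$ and any $K\ge2$, $e_B/e_E\to1$ as $p\to0$.*

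*(d) For two equal detectors, $e_S/e_E\le(1+p)/2$ for all $p$ and $\tau$.*

*Proof.* The measures $\bar P$, $Q$ and $P_0$ are invariant under sign flips, so

$$
e_B-e_S=D(\bar P\|Q),\qquad e_E-e_S=D(\bar P\|P_0).
$$

Also $e_E-e_B=\sum_AD(P_A\|P_{0,A})$.

(a) Under $\bar P$, the covariance of $(s^1)^2$ and $(s^2)^2$ is $\operatorname{Var}h^2>0$. Hence $\bar P\ne Q$.

(b) With $y=\sigma\sum_As^A/\sigma_A^2$, we have $dP/dP_0=1+pu_\tau(y)$, where

$$
u_\tau(y)=(1+\tau)^{-1/2}e^{\tau y^2/[2(1+\tau)]}-1.
$$

The marginals have the same form with $\tau$ replaced by $w_A\tau$. A density $1+pu$ has divergence $\langle\eta(pu)\rangle$, where brackets denote the noise average and

$$
\eta(x)=(1+x)\ln(1+x)-x=x^2\int_0^1\frac{1-t}{1+tx}\,dt\le x^2.\tag{14}
$$

For square-integrable $u$, dominated convergence makes this $p^2\langle u^2\rangle/2+o(p^2)$. A Gaussian integral gives $\langle u_\tau(y)u_\tau(y')\rangle=g(\varrho\tau)$ for standard normal variables with correlation $\varrho$. A sign flip produces $\varrho=\sum_A\epsilon_Aw_A$, and both limits follow.

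(c) If $\tau=1$, the marginal divergences are $O(p^2)$, while $e_E/p^2\to\infty$ by Fatou's lemma. If $\tau>1$, then

$$
e_E\ge\eta(1)P_0(pu_\tau\ge1)=p^{1+1/\tau+o(1)}.
$$

For each $A$, choose $q$ with $1+1/\tau<q<\min[2,1+1/(w_A\tau)]$. Then $\langle|u_{w_A\tau}|^q\rangle$ is finite and $\eta(x)\le C_q|x|^q$. The marginal divergence is therefore $O(p^q)=o(e_E)$.

(d) Flipping one detector maps $y$ to a variable $y'$ that is independent of $y$ under $P_0$, and $d\bar P/dP_0=1+p[u_\tau(y)+u_\tau(y')]/2$. The divergence from a product measure is at least the sum of the marginal divergences, so $D(\bar P\|P_0)\ge2\langle\eta(pu_\tau/2)\rangle$. Equation (14) gives $\eta(x/2)\ge(1-p)\eta(x)/4$ for $x\ge-p$. Hence $D(\bar P\|P_0)\ge(1-p)e_E/2$. ∎

In regime (b), $e_S/e_E$ is also the efficiency of the Improved DS in the Gaussian approximation of Ref. [1], where the noise is known. Indeed, $\hat y_s/p$ converges in mean square to $u_\tau-\bar u_\tau$, with the bar denoting the sign average. Its squared deflection $(\mu_{\mathcal H_1}-\mu_{\mathcal H_0})^2/\sigma^2_{\mathcal H_0}$ is therefore asymptotic to $2e_S$, while that of the Exact DS is asymptotic to $2e_E$. For two equal detectors, the corresponding ratio for the Gaussian DS is $\tau^2/[4g(\tau)]$.

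**Table I.** Efficiency relative to the Exact DS for two equal detectors as $p\to0$, evaluated from the formulas above. The last entry for the Improved DS refers to sign-flip calibration.

| DS | $\tau=0.5$ | $\tau=0.9$ | $\tau=0.99$ | $\tau\ge1$ |
|---|---|---|---|---|
| Gaussian | 0.40 | 0.16 | 0.04 | 0 |
| Improved | 0.50 | 0.50 | 0.50 | $\le0.50$ |
| Balanced | 0.58 | 0.81 | 0.95 | 1 |

These ratios refer to $P_{FA}\to0$. At a finite level, the guaranteed threshold has a cost. In the Gaussian approximation for a weak background, $P_D=1/2$ requires $NI\simeq\ln(1/\alpha)/\kappa$. An ideal threshold requires $NI\simeq z_\alpha^2/2$, where $z_\alpha$ is the normal quantile. This estimate, which is not a theorem, amounts to about 17% more data for $\alpha=10^{-15}$ and $N=10^7$. For nearly Gaussian backgrounds, the benefit of the Balanced DS is thus its proven false alarm probability rather than a shorter observation.

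### B. Balancing for realistic backgrounds

Section III does not assume white noise within a segment, co-located detectors, or a particular waveform. The $N^K$ terms in Eq. (2) also need not be enumerated. With $N_h$ signal realizations $h_m$ of weight $\mu_m$, as in Ref. [2], the likelihood ratio has the form $e^{\hat y}=\sum_m\mu_m\prod_AL_A(s^A|h_m)$. Then

$$
V(f)=\sum_m\mu_m\prod_A\Big[\frac1N\sum_jL_A(s_j^A|h_m)\,e^{-f_A(j)}\Big].\tag{15}
$$

One sweep of Sinkhorn's iteration, which minimizes $\Phi$ over each $f_A$ in turn, costs $O(KNN_h)$ operations. This is the order of one evaluation of the Exact DS.

The false alarm guarantee survives the approximations needed in practice.

- Stopping the iteration early can only lower the statistic.
- Theorem III.1 holds for any $\hat y$, so Monte Carlo error or a wrong noise model affects only the power.
- The function $\hat y$ may use spectra estimated from the same data, provided the estimates do not depend on the order of each detector's segments.
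- Unknown population parameters can be handled by averaging $e^{\kappa Y_B}$ over a prior, since the mean remains at most one.
- If the noise is exchangeable only within blocks, the factors $e^{\kappa Y_B}$ of the blocks can be multiplied, each with its own $\kappa$.

## V. Conclusions and perspectives

The Balanced DS has a finite-sample false alarm bound for exchangeable noise of unknown distribution. Its log-significance is optimal among robust tests up to a fraction $O(1/\ln N)$ and an additive constant, uniformly over models and for any network size. In the toy model its exponent strictly exceeds that of any sign-calibrated test. For rare events with $\tau\ge1$, it approaches the known-noise exponent already with two detectors.

The results have limits. Exchangeability excludes drift within a block and generic correlations between adjacent segments, whereas the zero-mean property of Eq. (1) tolerates both. Like Ref. [1], we exclude noise correlated between detectors. The optimality theorems concern the converged statistic built from the correct $\hat y$. The constants are small and explicit for two detectors, but our proof gives large ones for $K\ge3$. Reducing those constants, and assessing exchangeability and the number of Sinkhorn sweeps on interferometer data, are the natural next steps.
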